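\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\SO}{\mathrm{SO}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Symmetric multi-polar ground states]{A short proof of the existence of ground states for symmetric multi-polar potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\noindent
An inverse square potential and the critical Sobolev power both scale like the Laplacian. For this reason the solvability of
\begin{equation}\label{eq:pde}
-\Delta v-Vv=v^{p-1},\qquad v>0\ \text{ off the singular set of }V,\qquad p=\frac{2N}{N-2},
\end{equation}
where $V$ is a sum of inverse square potentials on $\R^N$, is sensitive to the masses and positions of the poles. Terracini \cite{T} treated one pole, and Felli and Terracini treated several in \cite{FT1}. In \cite{FT} they found symmetric ground states when the poles fill concentric circles, or are the vertices of concentric regular polygons with many sides. The aim of this note is to give a short and elementary proof of that result.

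Let $N\ge4$, $h=\frac{N-2}2$ and $\R^N=\R^2\times\R^{N-2}$. Fix masses $\lambda_0,\Lambda_1,\dots,\Lambda_m\in\R$ and radii $r_1,\dots,r_m>0$. Let $C_\ell$ be the circle in $\R^2\times\{0\}$ with center $0$ and radius $r_\ell$, and let $a_1^\ell,\dots,a_k^\ell$ be the vertices of any regular $k$-gon inscribed in it. The potentials
$$
V_k(x)=\frac{\lambda_0}{|x|^2}+\sum_{\ell=1}^m\frac{\Lambda_\ell}k\sum_{i=1}^k\frac1{|x-a_i^\ell|^2},
\qquad
V_{\rm circ}(x)=\frac{\lambda_0}{|x|^2}+\sum_{\ell=1}^m\frac{\Lambda_\ell}{2\pi r_\ell}\int_{C_\ell}\frac{ds(a)}{|x-a|^2}
$$
are invariant under $\Z_k\times\SO(N-2)$ and $\SO(2)\times\SO(N-2)$ respectively. Let $\D=\D^{1,2}(\R^N)$ be the completion of $C_c^\infty(\R^N)$ in the norm $\|\nabla u\|_2$. We write $S_k$ and $S_{\rm circ}$ for the infima of
$$
\frac{\int(|\nabla u|^2-Vu^2)}{\|u\|_p^2},\qquad V=V_k\ \text{ or }\ V=V_{\rm circ},
$$
over the nonzero $u\in\D$ that are invariant under the corresponding group. The assumptions are
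\begin{align}
&\lambda_0^++\sum_{\ell}\Lambda_\ell^+<h^2,\label{eq:H1}\\
&\sum_{\ell}\Lambda_\ell\le0,\label{eq:H2}\\
&\sum_{\ell}\Lambda_\ell\,r_\ell^{-2\min\{\gamma,1\}}>0,\qquad\text{where }\gamma=\sqrt{h^2-\lambda_0}.\label{eq:H3}
\end{align}
Since $h^2-1=N(N-4)/4$, these are exactly the assumptions of \cite[Theorems 1.3 and 1.4]{FT}. The following statement contains both theorems, with an explicit bound in place of ``$k$ sufficiently large''.

\begin{Theorem}\label{t:main}
Let $N\ge4$ and assume \eqref{eq:H1}--\eqref{eq:H3}. Then $S_{\rm circ}$ is attained, and $S_k$ is attained whenever
\begin{equation}\label{eq:k}
k>\bigg(\frac{h^2-\lambda_0}{h^2-\sum_\ell\Lambda_\ell^+}\bigg)^{\frac{N-1}2}.
\end{equation}
In each case \eqref{eq:pde} has a solution in $\D$ that is invariant under the corresponding group.
\end{Theorem}

A few more lines give the remaining existence result of that paper, \cite[Theorem 1.5]{FT}, which concerns a prescribed $k$. It is not needed for Theorem \ref{t:main}.

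\begin{Theorem}\label{t:fixed}
Let $N>4$, let the vertices $a_i^\ell$ be distinct, and assume \eqref{eq:H1}--\eqref{eq:H3}. Set $\lambda_\ell=\Lambda_\ell/k$ for $\ell\geq1$. If $\lambda_1\le\dots\le\lambda_m\le h^2-1$ and
\begin{equation}\label{eq:reg}
\frac{\lambda_0}{r_m^2}+\sum_{(i,\ell)\ne(1,m)}\frac{\lambda_\ell}{|a_1^m-a_i^\ell|^2}>0,
\end{equation}
then $S_k$ is attained and \eqref{eq:pde} with $V=V_k$ has an invariant solution in $\D$.
\end{Theorem}

Both theorems come from one criterion, in which the functions are symmetric but the poles need not be. Let $S$ be the best Sobolev constant, and for $\lambda<h^2$ put
$$
Q_\lambda(u)=\int|\nabla u|^2-\lambda\int\frac{u^2}{|x|^2},\qquad
\sigma(\lambda)=\Big(1-\frac\lambda{h^2}\Big)^{\frac{N-1}N}S.
$$
Take finitely many distinct poles $b_j\in\R^N\setminus\{0\}$ with masses $\alpha_j\in\R$, and a subgroup $G$ of $\mathrm O(N)$. Let $\D_G$ be the space of $G$-invariant functions in $\D$, and set
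$$
W(x)=\sum_j\frac{\alpha_j}{|x-b_j|^2},\qquad
E(u)=Q_{\lambda_0}(u)-\int Wu^2,\qquad
I=\inf_{u\in\D_G\setminus\{0\}}\frac{E(u)}{\|u\|_p^2}.
$$

\begin{Theorem}\label{t:crit}
Let $N\ge4$ and let \eqref{eq:H1}--\eqref{eq:H3} hold with $(\alpha_j,|b_j|)$ in place of $(\Lambda_\ell,r_\ell)$, so that $\alpha:=\max_j\alpha_j\in(0,h^2)$. Let $k$ be a positive integer such that every $G$-orbit on the unit sphere has at least $k$ points. If $I<k^{2/N}\sigma(\alpha)$, then $I$ is attained.
\end{Theorem}

The proof in \cite{FT} has four main parts. Two Palais--Smale theorems are derived from the concentration-compactness principle \cite{L}. The symmetric one-pole problems are then solved separately. Their solutions are expanded at $0$ and $\infty$ by means of H\"older and Harnack estimates for degenerate equations. Finally, the limit $k\to\infty$ is studied with Struwe's decomposition. A second argument, for $N>4$ \cite[Section 9]{FT}, works at fixed $k$, as we do. It avoids the limit, but still needs the Palais--Smale analysis, the one-pole existence theorem and the expansions. Later work on anisotropic \cite{F} and fractional \cite{MMO} multi-polar problems also relies on concentration-compactness and pointwise asymptotics. We know of no other proof of Theorem \ref{t:main}.

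None of these four parts is used here. We dilate a minimizing sequence so that the unit sphere halves its mass, and let the poles move with the dilation. One partition of unity shows that the weak limit is not zero. That limit minimizes either the original problem or the one-pole problem at the same level, so a one-pole minimizer appears exactly when it is needed. Dilating it lowers the energy, which rules out the second alternative. When this minimizer $w$ is not explicit, all we need to know about it is that $|x|w\in\D$, and one test function gives that. Circles need no separate analysis, because on invariant functions a circle acts as a single pole.

The individual devices are known. The half-mass normalization goes back to Lions \cite{L} and is used for the one-pole problem in \cite{FT}. Dietze and Nam \cite{DN} treat the Sobolev inequality by excluding a zero weak limit with the IMS localization formula \cite{CFKS} and then applying the Brezis--Lieb lemma \cite{BL}. They also use a local H\"older estimate like \eqref{eq:holder} below, and theirs is the argument closest to Section \ref{s:min}. The gain of a factor $k^{2/N}$ from symmetry is classical \cite{L,BCS,T,HV}. Lemma \ref{l:U} is known \cite{T}, and its proof uses the standard cylindrical variables (see \cite{CW}). Lemma \ref{l:decay} is an instance of Agmon's method \cite{Ag}. Testing with concentrated one-pole minimizers is the idea of \cite{FT1,FT}.

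Section \ref{s:one} contains two lemmas on one pole, and Section \ref{s:min} the compactness argument. Theorem \ref{t:crit} is proved in Section \ref{s:int}. Theorems \ref{t:main} and \ref{t:fixed} are deduced in the last two sections.

\medskip\noindent
{\bf Notation and standard facts.}
\begin{itemize}
\item[-] Integrals are over $\R^N$ unless otherwise indicated, and $t^\pm=\max\{\pm t,0\}$.
\item[-] $u_\mu(x)=\mu^{-h}u(x/\mu)$ for $\mu>0$. This dilation preserves $\D_G$, $\|\cdot\|_p$ and $Q_\lambda$.
\item[-] A \emph{minimizer} of a quadratic form on $\D_G$ is a minimizer subject to $\|u\|_p=1$.
\item[-] Hardy's inequality: $h^2\int u^2/|x-b|^2\le\int|\nabla u|^2$ for all $u\in\D$, $b\in\R^N$.
\item[-] Sobolev's inequality: $S\|u\|_p^2\le\|\nabla u\|_2^2$ on $\D$, with equality for $u=(1+|x|^2)^{-h}$ \cite{Au,Ta}.
\item[-] The Brezis--Lieb lemma \cite{BL}: if $u_n$ is bounded in $L^p$ and $u_n\to w$ a.e., then $\|u_n\|_p^p-\|u_n-w\|_p^p\to\|w\|_p^p$.
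\end{itemize}
Beyond these we only use Rellich's theorem and, for the positivity of solutions, the strong maximum principle.

\section{The one-pole problem}\label{s:one}

\noindent
Let $u\in\D$, let $\varphi$ be a Lipschitz function whose gradient has compact support, and let $A\subset\R^N$ be measurable. The product rule and H\"older's inequality give
\begin{gather}
|\nabla(\varphi u)|^2=\nabla u\cdot\nabla(\varphi^2u)+|\nabla\varphi|^2u^2,\label{eq:prod}\\
\int_A\varphi^2|u|^p\le\|\varphi u\|_p^2\,\Big(\int_A|u|^p\Big)^{2/N}.\label{eq:holder}
\end{gather}
If $w$ is a minimizer of $Q_\lambda$ on $\D_G$ and $\varphi$ is radial, we may test the Euler--Lagrange equation with $\varphi^2w\in\D_G$. By \eqref{eq:prod} this yields
\begin{equation}\label{eq:EL}
Q_\lambda(\varphi w)=Q_\lambda(w)\int\varphi^2|w|^p+\int|\nabla\varphi|^2w^2.
\end{equation}

For $\lambda<h^2$ set $\gamma_\lambda=\sqrt{h^2-\lambda}$, $\nu=\gamma_\lambda/h$ and
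$$
U^\lambda(x)=c_\lambda|x|^{-h}\big(|x|^\nu+|x|^{-\nu}\big)^{-h},
$$
with $c_\lambda>0$ chosen so that $\|U^\lambda\|_p=1$. The rescaled dilates of $U^\lambda$ converge monotonically:
\begin{equation}\label{eq:mono}
\mu^{-2\gamma_\lambda}U^\lambda_\mu(x)^2=c_\lambda^2|x|^{-2h}\big(|x|^\nu+\mu^{2\nu}|x|^{-\nu}\big)^{-2h}
\ \nearrow\ c_\lambda^2\,|x|^{2-N-2\gamma_\lambda}\quad\text{as }\mu\searrow0.
\end{equation}

\begin{Lemma}\label{l:U}
For every $\lambda<h^2$ we have $Q_\lambda(U^\lambda)=\sigma(\lambda)$. If $0\le\lambda<h^2$, then $Q_\lambda(u)\ge\sigma(\lambda)\|u\|_p^2$ for all $u\in\D$.
\end{Lemma}

\begin{proof}
The substitution $u(x)=|x|^{-h}f(t,\omega)$, with $t=\nu\log|x|$ and $\omega=x/|x|$, identifies $\D$ with $H^1(\R\times\mathbb S^{N-1})$ and gives
$$
\frac{Q_\lambda(u)}{\|u\|_p^2}=\nu^{\frac{2(N-1)}N}\,
\frac{\iint\big(f_t^2+\nu^{-2}|\nabla_\omega f|^2+h^2f^2\big)\,dt\,d\omega}{\big(\iint|f|^p\,dt\,d\omega\big)^{2/p}}.
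$$
For $\nu=1$, Sobolev's inequality says that the last fraction is at least $S$, with equality for $f=(2\cosh t)^{-h}$. This $f$ does not depend on $\omega$, so it gives the value $S$ for every $\nu$, and it corresponds to $U^\lambda/c_\lambda$. If $\lambda\ge0$, then $\nu^{-2}\ge1$ and the fraction is at least $S$ for every $f\neq0$.
\end{proof}

For $\lambda<0$ minimizers on $\D_G$ need not be radial. The next lemma is all we shall need about them.

\begin{Lemma}\label{l:decay}
Let $\lambda<h^2-1$ and let $w$ be a minimizer of $Q_\lambda$ on $\D_G$. Then $|x|w\in\D$ and $w\in L^2(\R^N)$.
\end{Lemma}

\begin{proof}
Let $\varphi_n=\min\{|x|,n\}$, so that $|\nabla\varphi_n|\le\varphi_n/|x|$. By \eqref{eq:EL} and \eqref{eq:holder}, for every $R>0$,
$$
Q_{\lambda+1}(\varphi_nw)\le Q_\lambda(w)\int\varphi_n^2|w|^p
\le Q_\lambda(w)\bigg[R^2+\|\varphi_nw\|_p^2\Big(\int_{|x|>R}|w|^p\Big)^{2/N}\bigg].
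$$
Since $\lambda+1<h^2$, Hardy's inequality bounds the left side below by $c\|\nabla(\varphi_nw)\|_2^2$ with $c>0$. By Sobolev's inequality, the last term is absorbed for a large $R$ independent of $n$. Thus $\varphi_nw$ is bounded in $\D$, and its pointwise limit $|x|w$ lies in $\D$. Hardy's inequality for $|x|w$ gives $w\in L^2$.
\end{proof}

\section{Minimizing sequences under $G$-invariance}\label{s:min}

\noindent
In this section and the next, the assumptions of Theorem \ref{t:crit} are in force. We first describe the effect of moving a pole.

\begin{Lemma}\label{l:move}
For $u\in\D$, the map $b\mapsto u/|x-b|$ is continuous from $\R^N$ to $L^2(\R^N)$ and tends to $0$ as $|b|\to\infty$.
\end{Lemma}

\begin{proof}
The function $u/|x-b|$ is the translate by $b$ of $u(\cdot+b)/|x|$. So continuity follows from Hardy's inequality and the continuity of translations in $\D$ and $L^2$. The limit at infinity is clear for $u\in C_c^\infty$. It extends to $\D$ by density, as Hardy's inequality is uniform in $b$.
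\end{proof}

For $0<\mu<\infty$ define
$$
E_\mu(u)=E(u_\mu)=Q_{\lambda_0}(u)-\sum_j\alpha_j\int\frac{u^2}{|x-b_j/\mu|^2},
$$
and set $E_0=Q_{\lambda_0}$ and $E_\infty=Q_{\lambda_0+\sum_j\alpha_j}$. By Lemma \ref{l:move}, $\mu\mapsto E_\mu(u)$ is continuous on $[0,\infty]$. Hence
\begin{equation}\label{eq:low}
E_\mu(u)\ge I\|u\|_p^2\qquad\text{for all }u\in\D_G,\ \mu\in[0,\infty].
\end{equation}
By \eqref{eq:H1} and Hardy's inequality, $E_\mu(u)\ge c\|\nabla u\|_2^2$ with $c>0$ independent of $\mu$. In particular $I>0$.

\begin{Proposition}\label{p:comp}
There exist $\mu\in[0,\infty]$ and $w\in\D_G$ such that $\|w\|_p=1$ and $E_\mu(w)=I$.
\end{Proposition}

\begin{proof}
Dilating the terms of a normalized minimizing sequence, we find $u_n\in\D_G$ and $\mu_n\in(0,\infty)$ with
$$
E_{\mu_n}(u_n)\to I,\qquad \int_{|x|<1}|u_n|^p=\int_{|x|>1}|u_n|^p=\frac12.
$$
The sequence $u_n$ is bounded in $\D$. Along a subsequence, $\mu_n\to\mu\in[0,\infty]$ and $u_n\to w\in\D_G$ weakly in $\D$, strongly in $L^2_{\rm loc}$, and a.e.

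\medskip\noindent
{\bf Step 1: small balls.} Let $|\xi|=1$ and $B=B(\xi,\delta)$. We claim that, if $\delta\in(0,\frac14)$ is small enough, then
\begin{equation}\label{eq:ball}
\int_B|u_n|^p\le\frac1k,\qquad
E_{\mu_n}(v)\ge\sigma(\alpha)\|v\|_p^2-C\|v\|_2^2\quad\text{for }v\in H^1_0(B),
\end{equation}
with $\delta$ and $C$ independent of $n$. The first inequality holds because $\xi$ has $k$ distinct images under $G$, so that $B$ has $k$ disjoint images for small $\delta$.

For the second, note that if $b_i/\mu_n$ and $b_j/\mu_n$ both lie in $B(\xi,2\delta)$, then $|b_i-b_j|\le8\delta|b_i|$. So for small $\delta$ at most one pole of $E_{\mu_n}$ lies in $B(\xi,2\delta)$, and its mass is at most $\alpha$. The other poles, including $0$, are at distance at least $\delta$ from $B$, and their potential is bounded on $B$ uniformly in $n$. The claim follows from Lemma \ref{l:U} with $\lambda=\alpha$, after a translation.

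\medskip\noindent
{\bf Step 2: $w\ne0$.} Cover the unit sphere by finitely many such balls $B_3,\dots,B_L$. Take smooth functions $\chi_1,\dots,\chi_L$ with $\sum_i\chi_i^2=1$, where $\chi_1$ and $\chi_2$ are radial and supported in $\{|x|<1\}$ and $\{|x|>1\}$ respectively, and $\chi_i\in C_c^\infty(B_i)$ for $i\ge3$. (Start from a radial partition $\chi_1^2+\chi_2^2+\psi^2=1$, with $\psi$ supported in a thin shell covered by the balls, and subdivide $\psi$.)

Suppose that $w=0$, so that $u_n\to0$ in $L^2_{\rm loc}$. Each $\nabla\chi_i$ has compact support, so summing \eqref{eq:prod} over $\varphi=\chi_i$ gives
$$
\sum_iE_{\mu_n}(\chi_iu_n)=E_{\mu_n}(u_n)+\sum_i\int|\nabla\chi_i|^2u_n^2=I+o(1).
$$
For $i=1,2$ we have $\chi_iu_n\in\D_G$, and \eqref{eq:low} and \eqref{eq:holder} give
$$
E_{\mu_n}(\chi_iu_n)\ge I\|\chi_iu_n\|_p^2\ge2^{2/N}I\int\chi_i^2|u_n|^p.
$$
For $i\ge3$, \eqref{eq:ball} and \eqref{eq:holder} give
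$$
E_{\mu_n}(\chi_iu_n)\ge\sigma(\alpha)\|\chi_iu_n\|_p^2-o(1)\ge k^{2/N}\sigma(\alpha)\int\chi_i^2|u_n|^p-o(1).
$$
Adding these inequalities, we get $I\ge\min\{2^{2/N}I,\,k^{2/N}\sigma(\alpha)\}$. This contradicts $0<I<k^{2/N}\sigma(\alpha)$.

\medskip\noindent
{\bf Step 3: $\|w\|_p=1$ and $E_\mu(w)=I$.} Let $v_n=u_n-w$. The functions $v_n/|x-b_j/\mu_n|$ are bounded in $L^2$ and tend to $0$ a.e., hence weakly in $L^2$. The functions $w/|x-b_j/\mu_n|$ converge strongly in $L^2$ by Lemma \ref{l:move}. Since also $v_n\rightharpoonup0$ in $\D$, all mixed terms in $E_{\mu_n}(w+v_n)$ tend to $0$, and
$$
E_{\mu_n}(u_n)=E_\mu(w)+E_{\mu_n}(v_n)+o(1).
$$
Put $t=\|w\|_p^p\in(0,1]$. The Brezis--Lieb lemma gives $\|v_n\|_p^p\to1-t$, so by \eqref{eq:low}
$$
I\ge E_\mu(w)+I(1-t)^{2/p}\ge I\big(t^{2/p}+(1-t)^{2/p}\big).
$$
As $2/p<1$, this forces $t=1$ and $E_\mu(w)=I$.
\end{proof}

\section{An interaction estimate and proof of Theorem \ref{t:crit}}\label{s:int}

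\noindent
It remains to exclude $\mu=0$ and $\mu=\infty$. Assumption \eqref{eq:H3} enters through the following lemma.

\begin{Lemma}\label{l:int}
If $Q_{\lambda_0}$ has a minimizer on $\D_G$, then it has a minimizer $z$ on $\D_G$ with $\int Wz^2>0$.
\end{Lemma}

\begin{proof}
Dilates of minimizers are minimizers. So it suffices to find a minimizer $w$ with $\int Ww_\mu^2>0$ for small $\mu$.

\medskip\noindent
{\bf The case $\gamma>1$.} Let $w$ be any minimizer. By Lemma \ref{l:decay}, $|x|w\in\D$ and $w\in L^2$. The triangle inequality and Lemma \ref{l:move}, applied to $|x|w$, give
$$
\bigg|\frac{|b|\,w}{|x-b|}-w\bigg|\le\frac{|x|\,|w|}{|x-b|}\longrightarrow0\quad\text{in }L^2\text{ as }|b|\to\infty.
$$
Taking $b=b_j/\mu$ and using \eqref{eq:H3}, we obtain
$$
\mu^{-2}\int Ww_\mu^2=\sum_j\frac{\alpha_j}{\mu^2}\int\frac{w^2}{|x-b_j/\mu|^2}
\longrightarrow\|w\|_2^2\sum_j\frac{\alpha_j}{|b_j|^2}>0\quad\text{as }\mu\to0.
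$$

\medskip\noindent
{\bf The case $\gamma\le1$.} Now $\lambda_0\ge h^2-1\ge0$, because $N\ge4$. By Lemma \ref{l:U}, the radial function $w=U^{\lambda_0}$ is a minimizer on $\D_G$. By \eqref{eq:mono} and monotone convergence,
$$
\mu^{-2\gamma}\int W^\pm w_\mu^2\longrightarrow c_{\lambda_0}^2M^\pm\quad\text{as }\mu\to0,
\qquad\text{where }M^\pm=\int W^\pm|x|^{2-N-2\gamma}.
$$
These integrals converge at the poles $b_j$ and at infinity. We must show that $M^+>M^-$. If $\gamma<1$, they also converge at $0$, and rotation and scaling give
$$
M^+-M^-=\sum_j\frac{\alpha_j}{|b_j|^{2\gamma}}\int\frac{|x|^{2-N-2\gamma}}{|x-e|^2}\,dx,\qquad |e|=1,
$$
which is positive by \eqref{eq:H3}. If $\gamma=1$, the weight is $|x|^{-N}$ and \eqref{eq:H3} says that $W(0)>0$. Hence $M^-<\infty=M^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Let $\mu$ and $w$ be given by Proposition \ref{p:comp}, and suppose that $\mu\in\{0,\infty\}$. By \eqref{eq:H2} we have $Q_{\lambda_0}=E_0\le E_\infty$, so $Q_{\lambda_0}(w)\le I$. By \eqref{eq:low} for $E_0$, the function $w$ is then a minimizer of $Q_{\lambda_0}$ on $\D_G$, with value $I$. Lemma \ref{l:int} provides $z\in\D_G$ with $\|z\|_p=1$ and
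$$
E(z)=I-\int Wz^2<I,
$$
which is impossible. Therefore $0<\mu<\infty$, and $w_\mu$ attains $I$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
For polygons, take $G=\Z_k\times\SO(N-2)$ and the poles $a_i^\ell$ with masses $\Lambda_\ell/k$, so that $I=S_k$. The orbit of a unit vector $(x',x'')\in\R^2\times\R^{N-2}$ has $k$ points if $x''=0$. Otherwise it is infinite, since $N\ge4$.

For circles, take $G=\SO(2)\times\SO(N-2)$. If $u\in\D_G$, then $\int u^2/|x-a|^2\,dx$ has the same value for all $a\in C_\ell$. So if we place one pole of mass $\Lambda_\ell$ on each $C_\ell$, Fubini's theorem gives $I=S_{\rm circ}$. All orbits on the unit sphere are infinite, and we let $k$ be any integer satisfying \eqref{eq:k}.

In both cases we merge coinciding poles, if there are any, by adding their masses. The resulting poles and masses satisfy \eqref{eq:H1}--\eqref{eq:H3}, and $\alpha\le\sum_\ell\Lambda_\ell^+$. Lemmas \ref{l:move} and \ref{l:U} give
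$$
I\le\lim_{\mu\to0}E(U_\mu^{\lambda_0})=Q_{\lambda_0}(U^{\lambda_0})=\sigma(\lambda_0)
<k^{2/N}\sigma\Big(\sum_\ell\Lambda_\ell^+\Big)\le k^{2/N}\sigma(\alpha),
$$
where the strict inequality is a restatement of \eqref{eq:k}. By Theorem \ref{t:crit} there is a minimizer $u$. Replacing it by $|u|$, we may assume $u\ge0$.

Let $V$ be $V_k$ or $V_{\rm circ}$ accordingly. The function $v=I^{1/(p-2)}u$ satisfies
$$
\int(\nabla v\cdot\nabla\phi-Vv\phi)=\int v^{p-1}\phi\qquad\text{for all }\phi\in\D_G.
$$
Both sides are continuous in $\phi\in\D$, by Sobolev's and Hardy's inequalities (the latter averaged over $C_\ell$ in the case of circles). Since $v$ and $V$ are invariant, neither side changes when $\phi$ is replaced by its average over the compact group $G$. So the identity holds for all $\phi\in\D$. Finally, the complement of the singular set is connected, $V$ is locally bounded there, and $-\Delta v+V^-v\ge0$. As $v\ge0$ and $v\not\equiv0$, the strong maximum principle gives $v>0$ on that complement.
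\end{proof}

\section{Proof of Theorem \ref{t:fixed}}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
Choose $G$, the poles and the masses as for polygons in Section \ref{s:main}. Then $\alpha=\lambda_m\in(0,h^2-1]$. By Theorem \ref{t:crit} and the last paragraph of Section \ref{s:main}, it suffices to show that $S_k<k^{2/N}\sigma(\alpha)$.

Let $a=a_1^m$. By \eqref{eq:reg} there are $\varepsilon,\delta>0$ such that $V_k\ge\alpha|x-a|^{-2}+\varepsilon$ on $B(a,\delta)$ and the $k$ balls $B(a_i^m,\delta)$ are disjoint. Take a radial $\eta\in C_c^\infty(B(0,\delta))$ equal to $1$ near $0$, and put $v(x)=(\eta U_\mu^\alpha)(x-a)$. By Lemma \ref{l:U}, $U_\mu^\alpha$ is a minimizer of $Q_\alpha$, so \eqref{eq:EL} and \eqref{eq:holder} give
$$
E(v)-\sigma(\alpha)\|v\|_p^2\le\int\big(|\nabla\eta|^2-\varepsilon\eta^2\big)(U_\mu^\alpha)^2.
$$
Since $\gamma_\alpha\ge1$, the limit in \eqref{eq:mono} is not integrable at $0$, whereas $\nabla\eta$ vanishes near $0$. Hence the right side, multiplied by $\mu^{-2\gamma_\alpha}$, tends to $-\infty$ as $\mu\to0$. Fix $\mu$ for which it is negative. The $k$ rotated copies of $v$ have disjoint supports and equal energies, and their sum lies in $\D_G$. Therefore
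$$
S_k\le\frac{kE(v)}{k^{2/p}\|v\|_p^2}<k^{2/N}\sigma(\alpha).\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{Au} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{BCS} G. Bianchi, J. Chabrowski, A. Szulkin, \emph{On symmetric solutions of an elliptic equation with a nonlinearity involving critical Sobolev exponent}, Nonlinear Anal. 25 (1995), 41--59.

\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CW} F. Catrina, Z.-Q. Wang, \emph{On the Caffarelli--Kohn--Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math. 54 (2001), 229--258.

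\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger operators with application to quantum mechanics and global geometry}, Springer, 1987.

\bibitem{DN} C. Dietze, P. T. Nam, \emph{Minimizing sequences of Sobolev inequalities revisited}, arXiv:2412.08616.

\bibitem{F} V. Felli, \emph{On the existence of ground state solutions to nonlinear Schr\"odinger equations with multisingular inverse-square anisotropic potentials}, J. Anal. Math. 108 (2009), 189--217.

\bibitem{FT1} V. Felli, S. Terracini, \emph{Elliptic equations with multi-singular inverse-square potentials and critical nonlinearity}, Comm. Partial Differential Equations 31 (2006), 469--495.

\bibitem{FT} V. Felli, S. Terracini, \emph{Nonlinear Schr\"odinger equations with symmetric multi-polar potentials}, Calc. Var. Partial Differential Equations 27 (2006), 25--58. Theorem and section numbers refer to arXiv:math/0506504.

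\bibitem{HV} E. Hebey, M. Vaugon, \emph{Sobolev spaces in the presence of symmetries}, J. Math. Pures Appl. 76 (1997), 859--881.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I and II}, Rev. Mat. Iberoamericana 1 (1985), no. 1, 145--201, and no. 2, 45--121.

\bibitem{MMO} E. Mainini, D. Mukherjee, R. Ognibene, \emph{On fractional critical problems with multi-polar Hardy potentials}, arXiv:2604.27492.

\bibitem{Ta} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.

\bibitem{T} S. Terracini, \emph{On positive entire solutions to a class of equations with a singular coefficient and critical exponent}, Adv. Differential Equations 1 (1996), 241--264.

\end{thebibliography}

\end{document}
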